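\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ca}{\mathcal{C}}
\newcommand{\LT}{\mathcal{L}_T}
\newcommand{\wC}{\widehat{C}_T}
\newcommand{\Ci}{C_\infty}
\newcommand{\AL}{\widehat{A}_{\mathrm L}}
\newcommand{\AD}{\widehat{A}_{\mathrm D}}
\newcommand{\kk}{\mathfrak{k}_\infty}
\newcommand{\KK}{\mathfrak{K}_\infty}
\newcommand{\mm}{\mathfrak{m}_\infty}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\argmin}{argmin}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\begin{document}

\title{On time reversal and sparse drift estimation in a high dimensional Ornstein-Uhlenbeck model}
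\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the restricted eigenvalue theorem and of the oracle inequalities for the Lasso and Dantzig estimators obtained by Cio\l{}ek, Marushkevych and Podolskij in the ergodic Ornstein-Uhlenbeck model. Reversing time writes the error of the empirical covariance exactly in terms of two copies of the martingale noise. One exponential martingale bound therefore controls both the design and the noise, and neither Malliavin calculus, nor concentration of Gaussian quadratic forms, nor a covering argument is needed. The proof gives smaller constants, does not require a diagonalisable drift, and leads to an observation horizon that depends on the drift only through the stationary covariance.
\end{abstract}

\section{Introduction} \label{sec1}

Linear diffusions are a standard description of large interacting systems, such as networks of lending banks. When each component interacts with few others, the drift is sparse and it is natural to estimate it by $l_1$-methods. The basic example is the $d$-dimensional Ornstein-Uhlenbeck process
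\begin{equation} \label{OU}
dX_t=-A_0X_t\,dt+dW_t,
\end{equation}
observed continuously on $[0,T]$, where $W$ is a standard Brownian motion and the matrix $A_0\in\R^{d\times d}$ is to be estimated.

Ga\"iffas and Matulewicz \cite{GM19} analysed the Lasso in this model under a concentration hypothesis on the empirical covariance $\wC$, which they verified for symmetric $A_0$. Cio\l{}ek, Marushkevych and Podolskij \cite{CMP20} removed that hypothesis. They showed that the \textit{restricted eigenvalue property} holds for every diagonalisable ergodic drift \cite[Theorem 3.3]{CMP20}, and deduced oracle inequalities for the Lasso and Dantzig estimators \cite[Theorems 4.2 and 4.5]{CMP20}. Their proof bounds $v^\top\wC v$ for fixed $v$ by the Malliavin calculus inequality of \cite{NV09}, extends the bound to sparse vectors through nets, and reaches the relevant cone through the convex hull lemmas of \cite{BM15}. A separate martingale argument controls the noise matrix $\ep_T$.

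Later work has shortened parts of this route. Dexheimer and Strauch \cite{DS24} avoid cones by controlling $\wC$ in all directions, and obtain oracle inequalities with leading constant one and the optimal logarithmic factor. They take concentration in a fixed direction as an input. Marushkevych and Wallbrink \cite{MW26}, who allow fractional noise and Jordan blocks, derive this concentration from a Gaussian operator representation, and then use a covering of the sparse vectors and a passage to the cone. In discrete time, the elementary proof of Ziemann \cite{Z22} combines Laplace transforms of Gaussian quadratic forms with a net. In all these proofs the design requires a concentration inequality of its own, in addition to the one for the noise.

We show that the inequality for the noise is enough. If $\Ci$ is the stationary covariance and $\bar\ep_T$ is the noise matrix of the path run backwards, then
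\begin{equation} \label{key}
\wC-\Ci=\Ci(\ep_T+\bar\ep_T).
\end{equation}
There is no remainder, so no estimate on the decay of correlations is required. We apply \eqref{key} to the finitely many sums of $n$ signed coordinate vectors. Averaging over these sums gives the restricted eigenvalue property, and each oracle inequality then takes a few lines. The three theorems of \cite{CMP20} follow with their original constants, tuning parameters and horizons.

Both devices have a history. Identity \eqref{key} is a quadratic instance of the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ88}; see \cite{W99,CCG12} for non-reversible processes. The averaging is Maurey's empirical method, in the form used for the transfer principle of Oliveira \cite{O13} and in \cite{LM17}; see also \cite{RZ13}. Those papers start from a bound on all sparse vectors, whereas we take the union bound directly over the values of Maurey's random vector. The deterministic steps are standard, and we follow \cite{BRT09,CT07,DS24,KLT11}. Our contribution is the use of \eqref{key} to reduce the design to the noise, and the short proof that results. Only basic It\^o calculus and convexity are assumed.

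Section \ref{sec2} describes the model and the estimators. Section \ref{sec3} contains the probabilistic bounds. In Section \ref{sec4} we prove the oracle inequalities and recover the statements of \cite{CMP20}. Two proofs are postponed to Section \ref{sec5}.

\section{The model, notation and estimators} \label{sec2}

\subsection{Notation}
For vectors and matrices, $\|\cdot\|_p$ is the entrywise $l_p$-norm and $\|\cdot\|_0$ counts the non-zero entries. We write $\langle U,V\rangle_{\mathrm F}=\tr(U^\top V)$, and $e_1,\dots,e_d$ is the standard basis of $\R^d$. The matrix $V_{|J}$ agrees with $V$ on the index set $J$ and vanishes elsewhere. For $s\in\{1,\dots,d^2\}$ and $c_0>0$ let
\[
\ca(s,c_0):=\big\{V\in\R^{d\times d}:\ \|V\|_1\le(1+c_0)\|V_{|J}\|_1\text{ for some $J$ with }|J|\le s\big\}.
\]
This is the cone of \cite{CMP20} with the origin added. By the Cauchy-Schwarz inequality,
\begin{equation} \label{cone}
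\|V\|_1\le(1+c_0)\sqrt s\,\|V\|_2\qquad\text{for }V\in\ca(s,c_0).
\end{equation}

\subsection{The setting}
Our standing assumption is the following.

\medskip
\noindent (S) All eigenvalues of $A_0$ have positive real part, and $X$ is the stationary solution of \eqref{OU}.
\medskip

\noindent The setting (H) of \cite{CMP20} requires in addition that $A_0$ be diagonalisable. Under (S), $X$ is a centred Gaussian process with
\begin{equation} \label{cov}
\E[X_{t+r}X_t^\top]=e^{-rA_0}\Ci,\qquad r\ge0,
\end{equation}
where $\Ci=\int_0^\infty e^{-tA_0}e^{-tA_0^\top}dt$ is positive definite and is the unique solution of the Lyapunov equation
\begin{equation} \label{lyap}
A_0\Ci+\Ci A_0^\top=\id.
\end{equation}
Let $\kk$ and $\KK$ be the smallest and largest eigenvalues of $\Ci$, and let $\mm$ be its largest diagonal entry, so that $\kk\le\mm\le\KK$. We set
\[
\ep_T:=\frac1T\int_0^TdW_t\,X_t^\top,\qquad \wC:=\frac1T\int_0^TX_tX_t^\top dt,
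\]
and $\|VX\|_{L^2}^2:=\frac1T\int_0^T\|VX_t\|_2^2\,dt=\tr(V\wC V^\top)$.

\subsection{The Lasso and Dantzig estimators}
The normalised negative log-likelihood and its gradient are
\[
\LT(A)=\frac1T\int_0^T(AX_t)^\top dX_t+\frac12\|AX\|_{L^2}^2,\qquad \nabla\LT(A)=\ep_T+(A-A_0)\wC.
\]
Given $\la>0$, the Lasso and Dantzig estimators are any minimisers
\[
\AL\in\argmin_A\big\{\LT(A)+\la\|A\|_1\big\},\qquad
\AD\in\argmin_A\big\{\|A\|_1:\ \|\nabla\LT(A)\|_\infty\le\la\big\}.
\]
We need the usual basic inequality (cf.\ \cite[Lemma 3]{GM19}).

\begin{lem} \label{basic}
Let $A\in\R^{d\times d}$, $J=\supp(A)$ and $\Delta=\AL-A$. Then
\begin{multline*}
\|(\AL-A_0)X\|_{L^2}^2-\|(A-A_0)X\|_{L^2}^2+\|\Delta X\|_{L^2}^2\\
\le2\|\ep_T\|_\infty\|\Delta\|_1+2\la\big(\|\Delta_{|J}\|_1-\|\Delta_{|J^c}\|_1\big).
\end{multline*}
\end{lem}

\begin{proof}
The left side equals $2\langle(\AL-A_0)\wC,\Delta\rangle_{\mathrm F}=2\langle\nabla\LT(\AL)-\ep_T,\Delta\rangle_{\mathrm F}$. Since $-\nabla\LT(\AL)$ is a subgradient of $\la\|\cdot\|_1$ at $\AL$,
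\[
\langle\nabla\LT(\AL),\Delta\rangle_{\mathrm F}\le\la\big(\|A\|_1-\|\AL\|_1\big)\le\la\big(\|\Delta_{|J}\|_1-\|\Delta_{|J^c}\|_1\big).\qedhere
\]
\end{proof}

\section{Concentration bounds for the design and the noise} \label{sec3}

Every probability estimate in the paper comes from the classical exponential martingale inequality, in the following form.

\begin{lem} \label{mart}
For $u,v\in\R^d$ with $u\ne0$, and $a,b>0$,
\[
\P\big(|u^\top\ep_Tv|>a+b\,v^\top\wC v\big)\le2\exp\big(-2abT/\|u\|_2^2\big).
\]
\end{lem}

\begin{proof}
The martingale $M_t=\int_0^t(v^\top X_r)\,d(u^\top W_r)$ satisfies $M_T=Tu^\top\ep_Tv$ and $\langle M\rangle_T=T\|u\|_2^2\,v^\top\wC v$. With $\theta=2b/\|u\|_2^2$,
\[
\E\exp\big(\theta T(\pm u^\top\ep_Tv-b\,v^\top\wC v)\big)=\E\exp\big(\pm\theta M_T-\tfrac12\theta^2\langle M\rangle_T\big)\le1,
\]
because a positive local martingale is a supermartingale. Apply Markov's inequality for each sign.
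\end{proof}

\subsection{Time reversal and the restricted eigenvalue property}

Put $\bar X_t:=X_{T-t}$ for $t\in[0,T]$, and $\bar A_0:=\Ci A_0^\top\Ci^{-1}$.

\begin{lem} \label{reversal}
In its own filtration, $\bar X$ is a stationary Ornstein-Uhlenbeck process with drift matrix $\bar A_0$, driven by a standard Brownian motion $\bar W$. Its empirical covariance is $\wC$, and its noise matrix $\bar\ep_T:=\frac1T\int_0^Td\bar W_t\,\bar X_t^\top$ satisfies \eqref{key} almost surely.
\end{lem}

\begin{proof}
The matrix $\bar A_0$ has the same eigenvalues as $A_0$, and \eqref{lyap} gives
\begin{equation} \label{sum}
\bar A_0\Ci+\Ci\bar A_0^\top=\id,\qquad A_0+\bar A_0=\Ci^{-1}.
\end{equation}
By the first equation, the stationary process with drift matrix $\bar A_0$ has covariance function $e^{-r\bar A_0}\Ci=\Ci e^{-rA_0^\top}$. By \eqref{cov} this equals $\E[\bar X_{t+r}\bar X_t^\top]$, so the two centred Gaussian processes have the same law. Hence $\bar W_t:=\bar X_t-\bar X_0+\int_0^t\bar A_0\bar X_r\,dr$ is a standard Brownian motion in the filtration of $\bar X$. Reversing time clearly leaves $\wC$ unchanged.

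Let $t_l=lT/N$. The It\^o integrals $\int_0^TdX_t\,X_t^\top$ and $\int_0^Td\bar X_t\,\bar X_t^\top$ are the limits in probability, as $N\to\infty$, of
\[
\sum_{l=0}^{N-1}(X_{t_{l+1}}-X_{t_l})X_{t_l}^\top\qquad\text{and}\qquad\sum_{l=0}^{N-1}(X_{t_l}-X_{t_{l+1}})X_{t_{l+1}}^\top.
\]
These sums add up to $-\sum_l(X_{t_{l+1}}-X_{t_l})(X_{t_{l+1}}-X_{t_l})^\top$, which tends to $-T\,\id$. Inserting the equations of $X$ and $\bar X$ and dividing by $T$, we obtain
\[
(\ep_T-A_0\wC)+(\bar\ep_T-\bar A_0\wC)=-\id.
\]
By \eqref{sum} this reads $\Ci^{-1}\wC-\id=\ep_T+\bar\ep_T$, which is \eqref{key}.
\end{proof}

In particular, Lemma \ref{mart} also holds with $\bar\ep_T$ in place of $\ep_T$. This gives concentration of $\wC$ in a fixed direction.

\begin{prop} \label{direction}
For every $v\in\R^d$, with probability at least $1-4\exp(-T/(98\KK))$,
\begin{equation} \label{twosided}
\tfrac34\,v^\top\Ci v\le v^\top\wC v\le\tfrac43\,v^\top\Ci v.
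\end{equation}
\end{prop}

\begin{proof}
We may assume $v^\top\Ci v=1$. Put $q=v^\top\wC v$ and $u=\Ci v$, so that $\|u\|_2^2\le\KK$. By \eqref{key},
\[
q-1=u^\top\ep_Tv+u^\top\bar\ep_Tv.
\]
Apply Lemma \ref{mart} with $a=b=1/14$ to both terms. With the stated probability $|q-1|\le(1+q)/7$, that is, $3/4\le q\le4/3$.
\end{proof}

We can now state the restricted eigenvalue property.

\begin{theo} \label{RE}
Let $\epsilon_0\in(0,1)$, $s\in\{1,\dots,d^2\}$, $c_0>0$ and $\sigma:=\min\{(1+c_0)^2s,\,d\}$. If
\[
T\ge T_*(\epsilon_0,s,c_0):=98\,\KK\Big(9\sigma\frac{\mm}{\kk}\log(2d)+\log\frac4{\epsilon_0}\Big),
\]
then, with probability at least $1-\epsilon_0$, all diagonal entries of $\wC$ are at most $\frac43\mm$ and
\begin{equation} \label{REineq}
\|VX\|_{L^2}^2\ge\tfrac23\,\kk\|V\|_2^2\qquad\text{for all }V\in\ca(s,c_0).
\end{equation}
\end{theo}

\begin{proof}
The argument is given in Section \ref{sec5.1}.
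\end{proof}

\subsection{The martingale term and the final estimate}

Let $\mathcal E(s)$ be the event that $\|\ep_T\|_\infty\le2\la/3$ and that \eqref{REineq} holds with $c_0=5$.

\begin{cor} \label{event}
For $\epsilon_0\in(0,1)$ we have $\P(\mathcal E(s))\ge1-\epsilon_0$ whenever
\begin{equation} \label{cond}
T\ge T_*(\epsilon_0/5,s,5)\qquad\text{and}\qquad\la\ge\sqrt{\frac{8\mm\log(2d^2/\epsilon_0)}T}.
\end{equation}
\end{cor}

\begin{proof}
Use Lemma \ref{mart} with $u=e_i$, $v=e_j$, $a=\la/3$ and $b=\la/(4\mm)$. The inequalities
\[
|\ep_T^{ij}|\le\frac\la3+\frac{\la}{4\mm}\wC^{jj},\qquad1\le i,j\le d,
\]
all hold outside an event of probability at most
\[
2d^2\exp\Big(-\frac{\la^2T}{6\mm}\Big)\le2d^2\Big(\frac{\epsilon_0}{2d^2}\Big)^{4/3}\le2^{-1/3}\epsilon_0<\frac45\epsilon_0.
\]
The event of Theorem \ref{RE} fails with probability at most $\epsilon_0/5$, and on it their right sides are at most $2\la/3$.
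\end{proof}

\section{Oracle inequalities and error bounds} \label{sec4}

In Sections \ref{sec4.1} and \ref{sec4.2} we fix $s\in\{1,\dots,d^2\}$ and $\epsilon_0\in(0,1)$, and assume (S) and \eqref{cond}. All bounds are proved on $\mathcal E(s)$, so they hold simultaneously.

\subsection{Bounds for the Lasso estimator} \label{sec4.1}

\begin{theo} \label{lasso}
With probability at least $1-\epsilon_0$,
\[
\|(\AL-A_0)X\|_{L^2}^2\le\inf_{\|A\|_0\le s}\Big\{\|(A-A_0)X\|_{L^2}^2+\frac{25}{6\kk}\|A\|_0\la^2\Big\}.
\]
\end{theo}

\begin{proof}
Let $\|A\|_0\le s$, $J=\supp(A)$, $\Delta=\AL-A$ and $G=\|(\AL-A_0)X\|_{L^2}^2-\|(A-A_0)X\|_{L^2}^2$. On $\mathcal E(s)$, Lemma \ref{basic} gives
\begin{equation} \label{G}
G+\|\Delta X\|_{L^2}^2\le\tfrac23\la\big(5\|\Delta_{|J}\|_1-\|\Delta_{|J^c}\|_1\big).
\end{equation}
If the right side is negative, then $G<0$ and we are done. Otherwise $\Delta\in\ca(s,5)$, and by \eqref{REineq}
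\[
G\le\tfrac{10}3\la\sqrt{|J|}\,\|\Delta\|_2-\tfrac23\kk\|\Delta\|_2^2\le\frac{25}{6\kk}|J|\la^2.\qedhere
\]
\end{proof}

\begin{cor} \label{lassocor}
If $\|A_0\|_0\le s$, then with probability at least $1-\epsilon_0$ the error $\Delta=\AL-A_0$ satisfies
\[
\|\Delta X\|_{L^2}^2\le\frac{25}{6\kk}s\la^2,\qquad\|\Delta\|_2^2\le\frac{25}{4\kk^2}s\la^2,\qquad\|\Delta\|_1\le\frac{15}{\kk}s\la.
\]
\end{cor}

\begin{proof}
For $A=A_0$ the left side of \eqref{G} is $2\|\Delta X\|_{L^2}^2\ge0$, so $\Delta\in\ca(s,5)$. The three bounds follow in turn from Theorem \ref{lasso}, \eqref{REineq} and \eqref{cone}.
\end{proof}

\subsection{Bounds for the Dantzig estimator} \label{sec4.2}

The next argument is that of \cite{BRT09}, used also in \cite[Corollary 4.6]{CMP20}. We shall see that it already implies the oracle inequality for $\AD$, so no comparison with the Lasso is needed.

\begin{theo} \label{dantzig}
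If $\|A_0\|_0\le s$, then with probability at least $1-\epsilon_0$ the error $\Delta=\AD-A_0$ satisfies
\[
\|\Delta X\|_{L^2}^2\le\frac{50}{3\kk}s\la^2,\qquad\|\Delta\|_2^2\le\frac{25}{\kk^2}s\la^2,\qquad\|\Delta\|_1\le\frac{10}{\kk}s\la.
\]
\end{theo}

\begin{proof}
On $\mathcal E(s)$ the matrix $A_0$ is feasible, since $\nabla\LT(A_0)=\ep_T$. With $J=\supp(A_0)$ we get $0\le\|A_0\|_1-\|\AD\|_1\le\|\Delta_{|J}\|_1-\|\Delta_{|J^c}\|_1$, so $\Delta\in\ca(s,1)\subset\ca(s,5)$. The entries of $\Delta\wC=\nabla\LT(\AD)-\ep_T$ are at most $5\la/3$ in absolute value. Thus \eqref{REineq} and \eqref{cone} give
\[
\tfrac23\kk\|\Delta\|_2^2\le\|\Delta X\|_{L^2}^2\le\tfrac53\la\|\Delta\|_1\le\tfrac{10}3\la\sqrt s\,\|\Delta\|_2.
\]
Hence $\|\Delta\|_2\le5\la\sqrt s/\kk$, and substituting this into the last term gives the other two bounds.
\end{proof}

\subsection{The original statements} \label{sec4.3}

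It remains to compare constants with \cite{CMP20}. Suppose that $A_0=P_0\,\mathrm{diag}(\theta_1,\dots,\theta_d)P_0^{-1}$, and put $\mathfrak r_0=\min_j\mathrm{Re}\,\theta_j$ and $\mathfrak p_0=\|P_0\|_{\mathrm{op}}\|P_0^{-1}\|_{\mathrm{op}}\ge1$. The horizon used there can be written as
\begin{align*}
T_0(\epsilon_0,s,c_0)={}&\frac{144\,\mathfrak p_0\KK(c_0+2)^2\big(\kk+18(c_0+2)^2\KK\big)}{\mathfrak r_0\kk^2}\\
&\times\Big(\log d+2s\log\frac{21ed^2}{2s}+\log\frac2{\epsilon_0}\Big).
\end{align*}
Here $s$ counts matrix entries, so a value above $d^2$ is read as $d^2$. (Without this convention the expression becomes negative for large $s$.)

\begin{lem} \label{compare}
For $\epsilon_0\in(0,1)$, $1\le s\le s'\le d^2$ and $c_0>0$, both $T_*(\epsilon_0,s,c_0)$ and $T_*(\epsilon_0/5,s,5)$ are at most $T_0(\epsilon_0,s',c_0)$.
\end{lem}

\begin{proof}
The computation is given in Section \ref{sec5.2}.
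\end{proof}

\begin{cor}[{\cite[Theorems 3.3, 4.2 and 4.5]{CMP20}}] \label{original}
Assume {\rm(S)} with $A_0$ diagonalisable. Let $\epsilon_0\in(0,1)$, $s\in\{1,\dots,d^2\}$, $c_0,\gamma>0$ and $\la\ge2\sqrt{(2\mm+\kk)\log(2d^2/\epsilon_0)/T}$. Each of the following conclusions holds with probability at least $1-\epsilon_0$.
\begin{itemize}
\item[(i)] If $T\ge T_0(\epsilon_0,s,c_0)$, then $\|VX\|_{L^2}^2\ge\frac12\kk\|V\|_2^2$ for all $V\in\ca(s,c_0)$.
\item[(ii)] If $T\ge T_0(\epsilon_0/2,s,3+4/\gamma)$, then $\|(\AL-A_0)X\|_{L^2}^2$ is at most
\[
(1+\gamma)\inf_{\|A\|_0\le s}\Big\{\|(A-A_0)X\|_{L^2}^2+\frac{9(2+\gamma)^2}{2\kk\gamma(1+\gamma)}\|A\|_0\la^2\Big\}.
\]
\item[(iii)] Put $\nu=48\|\Ci\|_\infty/\kk+72$. If $\|A_0\|_0\le s$ and $T\ge T_0(\epsilon_0/2,\nu s,3+4/\gamma)$, then $\|(\AD-A_0)X\|_{L^2}^2$ is at most
\[
(1+\gamma)\inf_{\|A\|_0=s}\Big\{\|(A-A_0)X\|_{L^2}^2+\frac{18}{\kk}\Big(\frac{(2+\gamma)^2}{4\gamma}+\nu\Big)s\la^2\Big\}.
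\]
\end{itemize}
\end{cor}

\begin{proof}
Part (i) follows from Lemma \ref{compare} and Theorem \ref{RE}. In (ii) and (iii), condition \eqref{cond} holds by Lemma \ref{compare}, since $T_0$ decreases in $\epsilon_0$. Theorem \ref{lasso} gives (ii), because $(2+\gamma)^2\ge\gamma(1+\gamma)$ and $9/2>25/6$. Theorem \ref{dantzig} gives (iii), because the bound in (iii) exceeds $18s\la^2/\kk$.
\end{proof}

In the same way, Corollary \ref{lassocor} and Theorem \ref{dantzig} imply the prediction, Frobenius and $l_1$ bounds of \cite[Corollaries 4.3 and 4.6]{CMP20}, whose constants are $18$, $36$ and $24$. The bound on $\|\AL\|_0$ and the comparison of the two prediction errors, which serve in \cite{CMP20} as steps towards (iii), are neither used nor reproved here.

\section{Proofs} \label{sec5}

\subsection{Proof of Theorem \ref{RE}} \label{sec5.1}

Let $n=1+\lceil7\sigma\mm/\kk\rceil$, so that $n\le9\sigma\mm/\kk$. Let $\mathcal Z$ be the set of all sums of $n$ vectors from $\{\pm e_1,\dots,\pm e_d\}$, with repetitions allowed. By Proposition \ref{direction}, \eqref{twosided} holds for all vectors in $\mathcal Z$ outside an event of probability at most $4(2d)^n\exp(-T/(98\KK))\le\epsilon_0$.

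Fix an outcome for which it does, and put $D=\wC-\frac34\Ci$. Then $z^\top Dz\ge0$ for all $z\in\mathcal Z$. Since $ne_j\in\mathcal Z$, we also have $\wC^{jj}\le\frac43\Ci^{jj}\le\frac43\mm$ and $D^{jj}\le\frac7{12}\mm$.

Given $v\in\R^d$ with $\|v\|_1=1$, let $\xi_1,\dots,\xi_n$ be independent auxiliary random vectors, each equal to $\mathrm{sign}(v_j)e_j$ with probability $|v_j|$. Each has mean $v$, and their sum $z$ lies in $\mathcal Z$. Averaging over the $\xi_l$ only,
\[
0\le\E_\xi[z^\top Dz]=n(n-1)\,v^\top Dv+n\sum_{j=1}^d|v_j|D^{jj}.
\]
Thus $v^\top Dv\ge-7\mm/(12(n-1))\ge-\kk/(12\sigma)$. By homogeneity,
\[
v^\top\wC v\ge\frac34\kk\|v\|_2^2-\frac{\kk}{12\sigma}\|v\|_1^2\qquad\text{for all }v\in\R^d.
\]
We sum this over the rows $v^1,\dots,v^d$ of $V\in\ca(s,c_0)$. By \eqref{cone},
\[
\sum_{i=1}^d\|v^i\|_1^2\le\min\big\{\|V\|_1^2,\ d\|V\|_2^2\big\}\le\sigma\|V\|_2^2,
\]
and \eqref{REineq} follows because $\frac34-\frac1{12}=\frac23$. \qed

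\subsection{Proof of Lemma \ref{compare}} \label{sec5.2}

Put $R=\KK^2\kk^{-1}\big(\min\{s,d\}\log(2d)+\log(2/\epsilon_0)\big)$. Taking the trace of the second equation in \eqref{sum} gives $2d\,\mathfrak r_0\le2\tr A_0=\tr\Ci^{-1}\le d/\kk$, so $1/\mathfrak r_0\ge2\kk$. The function $x\mapsto2x\log(21ed^2/(2x))$ increases on $(0,d^2]$, and at $x=\min\{s,d\}$ it is at least $x\log(2d)$. Therefore
\[
T_0(\epsilon_0,s',c_0)\ge144\cdot18\cdot2\,(c_0+2)^4R=5184\,(c_0+2)^4R.
\]
On the other hand, $\kk\le\mm\le\KK$ and $\log(20/\epsilon_0)\le5\log(2/\epsilon_0)$ imply, for every $c>0$,
\[
T_*(\epsilon_0,s,c)\le T_*(\epsilon_0/5,s,c)\le882\,(1+c)^2R.
\]
Take $c=c_0$ and $c=5$, and note that $882\cdot36<5184\cdot16$. \qed

\end{document}
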